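# Optimal Cooling of a Mechanical Mode using Error-corrected Quantum Dots

Claude

*Autonomous unpublished manuscript*

## Abstract

Decay and dephasing of a quantum dot restrict how far it can cool a mechanical mode. We optimize the phonon number over all controllers of the dot, including pulses, engineered dissipation, feedback and ancillas. Without truncating the phonon basis, we derive a lower bound for any finite-level emitter with Markovian noise. For phase-covariant noise, we show that approximate error correction attains it in the limit of broad lines. For a three-level dot the bound has a closed form that contains neither the dephasing rate nor the above-band pumping rate. In the ground-state regime, two ancilla qubits reach the optimum to within a constant factor, uniformly in all noise rates of the dot. Relative to any steadily pumped dot, the gain in the broad-line, ground-state limit is at least twofold for equal decay rates, and it grows without bound with dephasing.

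## I. Introduction

Sensing and information processing with mechanical resonators often require a mode close to its ground state. One route is to couple the mode to a quantum dot or color center, which absorbs phonons and emits photons [1–3]. The outcome is set by the heating rate Γ of the mode, the coupling strength g, and the noise of the emitter.

Cortes, Otten and Gray found the best decay rate for an incoherently pumped emitter [4]. Vij, Khosla and Gupta optimized the detunings, pump and decay rates of a coherently driven three-level dot [5]. Their analytical optimum, derived in a one-phonon truncation, corresponds to about 2Γ/g phonons. It requires a linewidth of order g, and they found that cooling deteriorates when decay or dephasing is much faster. These studies tune a fixed scheme. Wang *et al.* considered general control of an ideal auxiliary system, gave evidence for a limit of order Γ/g, and left damped auxiliaries as an open question [6].

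The analogous question is well understood in quantum metrology. Error correction can protect a signal from noise [7] precisely when the signal Hamiltonian lies outside the Lindblad span [8, 9]. Otherwise, approximate codes attain the best precision [10]. We borrow the idea of these codes. The metrological theorems do not give a cooling limit, however. They concern a classical parameter, whereas a cooler must absorb quanta from a mode that it also heats.

Here, we solve the cooling problem over all controllers of a noisy emitter. We first reduce it to a minimization over one variable, which gives a lower bound at all parameter values. We then construct controllers that attain the bound for broad lines. For the three-level dot we also give an explicit controller with two ancilla qubits, and we prove that it outperforms the single-emitter schemes of Refs. [4, 5] when the lines are broad.

## II. Description of the system

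### A. Hamiltonian, noise and controller

The mode has annihilation operator b, decay rate γ > 0 and thermal occupation N > 0, so that Γ = γN. In the rotating frame, with ħ = 1,

$$
\dot\rho=-ig[A^\dagger b+Ab^\dagger,\rho]+\mathcal N\rho+\mathcal B\rho+\mathcal C_t\rho, \tag{1}
$$

$$
\mathcal N=\sum_k\mathcal L[L_k],\qquad \mathcal B=\gamma(N+1)\mathcal L[b]+\gamma N\mathcal L[b^\dagger],
$$

where $\mathcal L[O]\rho=O\rho O^\dagger-\{O^\dagger O,\rho\}/2$. The operators A and $L_k$ act on a finite-level emitter and are fixed.

For the dot of Ref. [5], write $\sigma_{ij}=|i\rangle\langle j|$. Then $A=\sigma_{12}$, and the $L_k$ are:

- decay, $\sqrt{\gamma_1}\sigma_{01}$ and $\sqrt{\gamma_2}\sigma_{02}$;
- pure dephasing, $\sqrt{\gamma_d}\sigma_{11}$ and $\sqrt{\gamma_d}\sigma_{22}$;
- above-band pumping, $\sqrt{\gamma_p}\sigma_{10}$ and $\sqrt{\gamma_p}\sigma_{20}$.

The controller $\mathcal C_t$ is any bounded, piecewise continuous Lindblad generator acting on the emitter and an ancilla. It does not act on the mode. This class includes detunings, lasers, Purcell enhancement, pulses, and coherent or measurement-based feedback. We put no common bound on the strength of the controller or the size of the ancilla.

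We assume that all phonon moments are initially finite, as in a thermal state. We write $n(t)=\langle b^\dagger b\rangle_t$ and define

$$
n_{\min}=\inf_{\mathcal C}\ \limsup_{T\to\infty}\frac1T\int_0^T n(t)\,dt .
$$

### B. Reducing the optimization problem

Take a state of the emitter together with an arbitrary second system, and a bounded operator W on the pair. Define

$$
E(W)=\sum_k\big\langle [L_k,W]^\dagger[L_k,W]\big\rangle ,
$$

which is the expectation of Lindblad's dissipation function [11]. Taking the supremum over all such states and operators, we set

$$
\Phi(x,y)=\sup\left\{|\langle[A,W]\rangle|^2:\ E(W)\le x,\ E(W^\dagger)\le y\right\}. \tag{2}
$$

This function depends only on the emitter. We then define

$$
n_*=\inf_{y>0}\frac{N+y\,c(y)}{1+c(y)},\qquad c(y)=\frac{4g^2}{\gamma}\,\Phi(1+y,y), \tag{3}
$$

with $n_*=0$ if c is infinite. Equation (3) is the occupation of a mode attached to a second bath with occupation y and damping rate γc(y).

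**Result 1.** *For every emitter, every controller and all parameter values, $\nu=\liminf_{t\to\infty}n(t)$ satisfies $\nu\ge n_*$. If $A=\sigma_{12}$, it also satisfies*

$$
\nu\ \ge\ \frac{\Gamma}{3g\sqrt{2\nu+1}+3\gamma/2}. \tag{4}
$$

The proof is in Appendix A. Since ν is a lower limit, the result also covers the coldest instants of a periodic pulse sequence.

#### 1. Effect of decay rates and dephasing

For the three-level dot, Appendix B gives

$$
\Phi(x,y)=\frac{x}{\gamma_2}+\frac{y}{\gamma_1}, \tag{5}
$$

whatever the values of $\gamma_d$ and $\gamma_p$. In terms of the cooperativities $C_i=4g^2/(\gamma\gamma_i)$, we have $c(y)=C_2+(C_1+C_2)y$. The minimization in Eq. (3) yields

$$
n_*=\begin{cases}
\dfrac{N}{1+C_2}, & N\le \dfrac{C_2(1+C_2)}{C_1+C_2},\\[3mm]
\dfrac{2\sqrt{1+C_2+(C_1+C_2)N}-2-C_2}{C_1+C_2}, & \text{otherwise.}
\end{cases} \tag{6}
$$

Below the threshold, the optimal bath has zero occupation and only $\gamma_2$ matters. Above it, a warmer but faster bath is better, and $n_*$ grows as $\sqrt N$. Equation (6) also applies to the four-level manganese-doped dot of Ref. [5], with $\gamma_1$ and $\gamma_2$ read as total decay rates.

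#### 2. Effect of pumping and detunings

For comparison, call a dot *steadily pumped* if its controller consists of constant detunings, a coherent drive on 0–1, incoherent pumps out of |0⟩, and extra decay of either excited state to |0⟩. This class contains the three-level schemes of Ref. [5] and the single-emitter scheme of Ref. [4]. For $\gamma_1\le\gamma_2$, Appendix C shows that every such scheme has a steady-state phonon number

$$
n\ \ge\ \frac{N}{1+C_0},\qquad C_0=\frac{4g^2}{\gamma(\gamma+\gamma_1+\gamma_2+2\gamma_d)}. \tag{7}
$$

Thus no choice of these parameters removes $\gamma_1$ or $\gamma_d$ from the linewidth. The controllers of the next section remove both.

## III. Cooling optimization for different regimes

We split the ancilla into a flag and a memory. Choose a state |ψ⟩ of the emitter and flag, and a unitary U on all three systems. Define an encoding V and a decoding $\mathcal D$ by

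$$
V|\phi\rangle=U\big(|\psi\rangle\otimes|\phi\rangle\big),\qquad \mathcal D\rho=\mathrm{tr}_{\text{emitter, flag}}\,(U^\dagger\rho U).
$$

The channel $\mathcal R\rho=V(\mathcal D\rho)V^\dagger$ decodes, resets the emitter and flag, and encodes again. As in continuous error correction [12], we use

$$
\mathcal C\rho=r(\mathcal R\rho-\rho)+U\,\mathcal M(U^\dagger\rho U)\,U^\dagger, \tag{8}
$$

where $\mathcal M$ is a Lindblad generator on the memory. As r → ∞, the memory and the mode are governed by

$$
\dot\varrho=-ig[V^\dagger A^\dagger V\,b+\text{h.c.},\varrho]+\mathcal D\mathcal N(V\varrho V^\dagger)+\mathcal M\varrho+\mathcal B\varrho. \tag{9}
$$

Appendix D proves that any upper bound on the steady-state phonon number of Eq. (9) is an upper bound on $n_{\min}$.

### A. Regime: broad lines

Replace g by $\sqrt\Lambda\,g$ and each $L_k$ by $\sqrt\Lambda\,L_k$, keeping γ and N fixed. The linewidths then outgrow the coupling as Λ → ∞, while the cooperativities and $n_*$ stay constant.

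We call an emitter *phase covariant* if some unitary Z satisfies $Z^\dagger AZ=iA$ and $Z^\dagger L_kZ=e^{i\varphi_k}L_k$ for all k. Both dots above qualify, with $Z=1+(i-1)\sigma_{22}$.

**Result 2.** *For every phase-covariant emitter,*

$$
\lim_{\Lambda\to\infty}n_{\min}=n_* . \tag{10}
$$

*Time-independent controllers with finite-dimensional ancillas suffice to approach this limit.*

The proof is in Appendix E. An operator W that is nearly optimal in Eq. (2) generates the code, and the memory behaves as a cavity with loss E(W) and gain E(W†). Gain has been used before to narrow the line of a cooling cavity [13]. Here the emitter's own noise supplies both the loss and the gain.

### B. Regime: ground-state cooling at arbitrary linewidth

For the three-level dot, take a flag qubit with states u, v and a memory qubit with lowering operator $a=|{\downarrow}\rangle\langle{\uparrow}|$. For $p_1+p_2=1$, set

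$$
|\psi\rangle=\sqrt{p_1}|1,u\rangle+\sqrt{p_2}|2,v\rangle,\qquad U=e^{Wa-W^\dagger a^\dagger},\qquad W=(\theta_2\sigma_{22}-\theta_1\sigma_{11})\otimes|u\rangle\langle v| . \tag{11}
$$

With $\mathcal M=\kappa\mathcal L[a]$, Eq. (9) is exactly a damped Jaynes–Cummings model. Its coupling J, excitation rate G, population relaxation rate S and linewidth D are

$$
\begin{aligned}
J&=g\sqrt{p_1p_2}\,\sin(\theta_1+\theta_2),\\
G&=\gamma_1p_1\sin^2\theta_1,\\
S&=G+\gamma_2p_2\sin^2\theta_2+\kappa,\\
D&=2\gamma_1p_1(1-\cos\theta_1)+2\gamma_2p_2(1-\cos\theta_2)+\kappa .
\end{aligned} \tag{12}
$$

Dephasing and above-band pumping have dropped out. With no truncation of the phonon basis, the steady state satisfies

$$
\left(1-\frac{2G+4\Gamma}{S}\right)n\ \le\ \left(1+\frac{2\Gamma}{S}\right)\frac{G+\Gamma}{S}+\frac{(D+\gamma)(\Gamma-\gamma n)}{4J^2}. \tag{13}
$$

Appendix F derives Eqs. (12) and (13), together with the following consequence.

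**Result 3.** *For each δ > 0 there are constants K, ε > 0, depending only on δ, with the following property. If γ ≤ g and $n_*+\Gamma/g\le\varepsilon$, then for all $\gamma_1,\gamma_2,\gamma_d,\gamma_p\ge0$,*

$$
\max\left(n_*,\frac{\Gamma}{7g}\right)\ \le\ n_{\min}\ \le\ (1+\delta)\,n_*+K\,\frac{\Gamma}{g}. \tag{14}
$$

*Two ancilla qubits achieve the upper bound.*

The optimum is therefore of order $n_*+\Gamma/g$ throughout this regime. When $\Gamma/g\ll n_*\ll1$, two qubits also attain the optimal prefactor. We now specialize to the two cases studied in Ref. [5].

*Long-lived dark exciton.* Let $\gamma_1=0$, and choose $p_1=p_2=1/2$, $\theta_1=\pi/2$, $\theta_2=0$ and κ = g. For Γ < g/4, Eq. (13) gives

$$
n_{\min}\ \le\ \frac{2\Gamma}{g}\,\frac{g+\Gamma+\gamma/2}{g-4\Gamma}. \tag{15}
$$

Reference [5] reaches 2Γ/g with no dephasing and with $\gamma_2$ tuned to 2g. Equation (15) reaches it for every $\gamma_2$ and every $\gamma_d$. In contrast, Eq. (7) tends to N as either rate grows.

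*Equal decay rates.* Let $\gamma_1=\gamma_2$. For broad lines and $C_0\gg1$, the ratio of Eq. (7) to the first line of Eq. (6) tends to $2+2\gamma_d/\gamma_2$.

For a finite linewidth, take $\gamma_2=20g$ and $\gamma_d=14.5g$, which are of the order of the polariton rates quoted in Ref. [5]. Choose $\theta_1=\kappa=0$, $\cos\theta_2=4/5$ and $p_2=1/8$. To leading order in Γ/g and γ/g, the formulas above give:

| Controller | Phonon number |
|---|---|
| Any steadily pumped dot, Eq. (7) | at least 17.25 Γ/g |
| Two ancilla qubits, Eq. (13) | at most 7.5 Γ/g |
| Any controller, Eq. (6) | at least 5 Γ/g |

## IV. Conclusion and Discussion

We have extended the optimization of quantum-dot cooling from the parameters of one scheme to all controllers. The bound in Eq. (3) holds for every finite-level emitter, and it is exact for phase-covariant emitters with broad lines. For the three-level dot, it shows that dephasing is not a fundamental obstacle. The bound is nonzero only when both excited states decay to a common level.

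The lower bounds hold equally for noisy ancillas and slow controllers. The constructions assume noiseless ancillas and arbitrarily fast reset within Eq. (1). In a device, r must stay below the mechanical frequency and the inverse correlation time of the noise, or Eq. (1) ceases to apply. We have proved convergence as r → ∞ but have not bounded its rate. A rough estimate of leakage from the code suggests that $r\gg g^2/\Gamma$ is needed, in addition to r exceeding the linewidths, so the table is a benchmark for the model rather than a device proposal. We have also not optimized the constants multiplying Γ/g in Eq. (14).

## Appendix A: Proof of the lower bounds

### A1. Concavity of Φ

The function Φ is nondecreasing in each argument. Rescaling W shows that it is homogeneous of degree one.

It is also superadditive. Take two pairs $(\rho_i,W_i)$, with phases chosen so that $w_i=\langle[A,W_i]\rangle>0$. Form $\rho=\oplus_i q_i\rho_i$ and $W=\oplus_iW_i/\sqrt{q_i}$, with $q_i=w_i^2/(w_1^2+w_2^2)$. The values of E add, and $\langle[A,W]\rangle^2=w_1^2+w_2^2$.

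Hence Φ is concave. If it is infinite at one point with x, y > 0, it is infinite at all such points, and the claim $\nu\ge n_*=0$ is trivial. Otherwise, at each such point it has a supporting linear function ℓ ≥ Φ with nonnegative coefficients.

### A2. Fluctuations and response

Let $\mathcal G_s$ be the generator in Eq. (1). Fix t, and evolve b backward:

$$
\partial_sB=-\mathcal G_s^\dagger B,\qquad B(t)=b .
$$

Since $\mathcal G_s^\dagger b=-\gamma b/2-igA$, Duhamel's formula gives $B(s)=e^{-\gamma(t-s)/2}b+\tilde B(s)$ with $\tilde B$ bounded. The term proportional to b commutes with A and with every $L_k$, so B† may be used as W in Eq. (2).

Passing to a frame displaced by $\alpha e^{-\gamma s/2}$ only adds a bounded Hamiltonian to Eq. (1). Hence [B, b] and [B, b†] are bounded too. The phonon moments remain finite (Appendix D), so all expectations below exist. They are taken in the state ρ(s).

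Direct differentiation gives

$$
\partial_s\langle B^\dagger B\rangle=\sum_L\langle[L,B]^\dagger[L,B]\rangle, \tag{A1}
$$

where L runs over all jump operators, including those of the bath and the controller. The same identity holds with B† in place of B. Define

$$
\chi(s)=\langle[B,b^\dagger]\rangle,\qquad X=\gamma\int_{s_0}^t|\chi|^2ds .
$$

In Eq. (A1), the jump $\sqrt{\gamma N}\,b^\dagger$ contributes at least $\gamma N|\chi|^2$. In the identity for B†, the jump $\sqrt{\gamma(N+1)}\,b$ contributes at least $\gamma(N+1)|\chi|^2$. Dropping all other terms except those of the emitter gives

$$
n(t)\ge NX+\int_{s_0}^tE(B)\,ds,\qquad n(t)+1\ge(N+1)X+\int_{s_0}^tE(B^\dagger)\,ds . \tag{A2}
$$

The emitter noise and the controller commute with the map $O\mapsto[O,b^\dagger]$. Evaluating the coupling and bath terms gives

$$
[\mathcal G_s^\dagger O,b^\dagger]-\mathcal G_s^\dagger[O,b^\dagger]=ig[A^\dagger,O]-\frac\gamma2[O,b^\dagger].
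$$

Therefore

$$
\partial_s\chi=\frac\gamma2\chi-ig\zeta,\qquad \zeta=\langle[A^\dagger,B]\rangle,\qquad\chi(t)=1 . \tag{A3}
$$

Integrating $\partial_s|\chi|^2$ and applying the Cauchy–Schwarz inequality, we obtain

$$
\left(1-|\chi(s_0)|^2-X\right)^2\le\frac{4g^2}{\gamma}X\int_{s_0}^t|\zeta|^2ds . \tag{A4}
$$

Finally, Eq. (2) gives $|\zeta|^2\le\Phi\big(E(B^\dagger),E(B)\big)$.

### A3. The bound ν ≥ n*

Since $n_*\le N$, we may assume ν < N. Take times t → ∞ along which n(t) → ν. By Eq. (A2) with $s_0=0$, each interval [0, t] contains a point where $|\chi|^2\le n(t)/(\Gamma t)$. Use that point as $s_0$, so that $\chi(s_0)\to0$. Along a subsequence X converges, and its limit, again written X, satisfies X ≤ ν/N < 1.

Define y by $\nu=NX+(1-X)y$, so that 0 ≤ y < N. By Eq. (A2), the integrals of E(B) and E(B†) are asymptotically at most (1−X)y and (1−X)(1+y). For any y′ with y < y′ < N, the supporting function at (1+y′, y′) gives

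$$
\limsup\int_{s_0}^t|\zeta|^2ds\le(1-X)\,\Phi(1+y',y').
$$

Equation (A4) becomes $1-X\le Xc(y')$. Because y′ < N, it follows that

$$
NX+(1-X)y'\ \ge\ \frac{N+y'c(y')}{1+c(y')}\ \ge\ n_* .
$$

Letting y′ decrease to y proves $\nu\ge n_*$.

### A4. The bound in Eq. (4)

Equation (A1) implies $\langle B^\dagger B\rangle\le n(t)$ and $\langle BB^\dagger\rangle\le n(t)+1$. For $A=\sigma_{12}$, the Cauchy–Schwarz inequality then gives

$$
|\zeta|\le\sqrt{\langle\sigma_{22}\rangle n(t)}+\sqrt{\langle\sigma_{11}\rangle(n(t)+1)}\le\sqrt{2n(t)+1}.
$$

By Eq. (A3), $|\chi(s)|\ge1-v(t-s)$ with $v=\gamma/2+g\sqrt{2n(t)+1}$. For t ≥ 1/v, Eq. (A2) yields $n(t)\ge\Gamma/(3v)$, which proves Eq. (4).

## Appendix B: Evaluation of Φ for quantum dots

Let |1⟩ and |2⟩ decay to lower levels f at positive rates $\gamma_{1f}$ and $\gamma_{2f}$. Allow also any diagonal jump operators, and any jumps $\sigma_{lf}$ out of the lower levels. For x, y > 0, set

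$$
R_f=\frac{x}{\gamma_{2f}}+\frac{y}{\gamma_{1f}},\qquad R=\Big(\sum_fR_f^{-1}\Big)^{-1},\qquad t_f=\frac{R}{R_f}.
$$

We show that Φ(x, y) = R. For a single lower level this is Eq. (5). For the manganese-doped dot, whose four decay rates are equal, it is Eq. (5) with the total rates.

*Upper bound.* Write $\|O\|_\rho^2=\langle O^\dagger O\rangle$ and $p_i=\langle\sigma_{ii}\rangle$. The identity $[\sigma_{12},W]=\sigma_{1f}[\sigma_{f2},W]+[\sigma_{1f},W]\sigma_{f2}$ gives, for each f,

$$
|\langle[A,W]\rangle|\le\sqrt{p_1}\,\|[\sigma_{f2},W]\|_\rho+\sqrt{p_2}\,\|[\sigma_{f1},W^\dagger]\|_\rho .
$$

Average over f with the weights $t_f$. Two applications of the Cauchy–Schwarz inequality, with $p_1+p_2\le1$, give

$$
|\langle[A,W]\rangle|\le\Big(p_1x\sum_f\frac{t_f^2}{\gamma_{2f}}\Big)^{1/2}+\Big(p_2y\sum_f\frac{t_f^2}{\gamma_{1f}}\Big)^{1/2}\le\Big(\sum_ft_f^2R_f\Big)^{1/2}=\sqrt R .
$$

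*Equality.* Put $\xi_f=y/(\gamma_{1f}R_f)$, $p_2=\sum_ft_f\xi_f$ and $p_1=1-p_2$. Use the state |ψ⟩ of Eq. (11) and

$$
W=h\Big(\sigma_{22}+\sum_f\xi_f\sigma_{ff}\Big)\otimes|u\rangle\langle v|,\qquad h^2=\frac{R}{p_1p_2}.
$$

Diagonal jumps commute with W and W†. For jumps out of a lower level, the commutators annihilate |ψ⟩. The decays give

$$
E(W)=p_2h^2\sum_f\gamma_{2f}(1-\xi_f)^2=x,\qquad E(W^\dagger)=p_1h^2\sum_f\gamma_{1f}\xi_f^2=y,
$$

while $\langle[A,W]\rangle^2=p_1p_2h^2=R$.

If $\gamma_1=0$ or $\gamma_2=0$ in the three-level dot, take $p_1=p_2=1/2$, with $\xi_0=1$ or $\xi_0=0$ respectively. Both values of E then vanish for every h, so Φ = ∞.

To obtain Eq. (6), substitute $z=1+c(y)$ in Eq. (3). The function to be minimized becomes

$$
\frac{1}{C_1+C_2}\left[z+\frac{1+C_2+(C_1+C_2)N}{z}-2-C_2\right],\qquad z\ge1+C_2 .
$$

Its minimum lies at the larger of $1+C_2$ and $\sqrt{1+C_2+(C_1+C_2)N}$.

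## Appendix C: Limit for steadily pumped dots

Let |x⟩ lie in the span of |0⟩ and |1⟩. Apart from the coupling g, the Heisenberg generator maps $b^\dagger|x\rangle\langle2|$ to $-b^\dagger M|x\rangle\langle2|$, where M is a 2×2 matrix. The drive and the detunings enter only the anti-Hermitian part of M. Incoherent pumps and added decay only increase its Hermitian part. With $\mu=(\gamma+\gamma_1+\gamma_2+2\gamma_d)/2$ and $\gamma_1\le\gamma_2$,

$$
\frac{M+M^\dagger}{2}\ \ge\ \mathrm{diag}\Big(\frac{\gamma+\gamma_2+\gamma_d}{2},\ \mu\Big)\ \ge\ \mathrm{diag}\Big(\frac\mu2,\ \mu\Big).
$$

Choose $|x\rangle=M^{-1}|1\rangle$. Then $\mathrm{Re}\,x_1\ge\mu|x_0|^2/2+\mu|x_1|^2$. Consequently $\mathrm{Re}\,x_1\ge0$ and

$$
\|x\|^2\le\frac{2|x_1|}{\mu}-|x_1|^2\le\frac1{\mu^2}.
$$

Stationarity of $\langle b^\dagger|x\rangle\langle2|\,\rangle$ gives

$$
\langle b^\dagger\sigma_{12}\rangle=ig\Big(x_1\langle bb^\dagger\sigma_{22}\rangle-\big\langle b^\dagger b\,|x\rangle\langle1|\,\big\rangle\Big).
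$$

Stationarity of n then gives

$$
\Gamma-\gamma n=2\,\mathrm{Re}\big(ig\langle b^\dagger\sigma_{12}\rangle\big)\le2g^2\|x\|\,n\le\frac{2g^2n}{\mu},
$$

which is Eq. (7).

## Appendix D: Steady states and the fast-reset limit

For a coupling $F^\dagger b+Fb^\dagger$ with $\|F\|\le f$, the phonon moments obey

$$
\frac{d}{dt}\langle(b^\dagger b)^k\rangle\le-k\gamma\langle(b^\dagger b)^k\rangle+C\,\langle(b^\dagger b+1)^{k-1/2}\rangle,
$$

where C depends only on k, f, γ and N. Every moment is therefore bounded uniformly in time and in the controller. The same holds for steady states, by which we always mean those with finite moments.

When the emitter and ancilla are finite dimensional, states with such moment bounds form a compact set in trace norm, and the moments converge along convergent sequences. Let $\hat n(\mathcal G)$ be the supremum of n over the steady states of a time-independent generator $\mathcal G$. We use three consequences.

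1. Every limit point of the time-averaged state is a steady state. Hence $n_{\min}\le\hat n(\mathcal G)$ for each admissible $\mathcal G$.

2. Suppose $\mathcal G_j\to\mathcal G$, meaning that F and the finite-dimensional part of the generator converge. Limits of steady states are then steady, so $\limsup_j\hat n(\mathcal G_j)\le\hat n(\mathcal G)$.

3. For the controller in Eq. (8), write the full generator as $r(\mathcal R-\mathrm{id})+\mathcal G_0$, and let $\rho_r$ be a steady state. The moment bounds give $\|\mathcal R\rho_r-\rho_r\|_1=\|\mathcal G_0\rho_r\|_1/r\to0$. Since $\mathcal D\mathcal R=\mathcal D$, we also have $\mathcal D\mathcal G_0\rho_r=0$. Every limit point therefore has the form $V\varrho V^\dagger$ with $\mathcal D\mathcal G_0(V\varrho V^\dagger)=0$.

The last equation is the steady-state condition of Eq. (9). Thus $n_{\min}$ is at most the value of $\hat n$ for Eq. (9).

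## Appendix E: Attaining the bound for broad lines

### E1. Choice of the code

Fix y > 0. Take any state and W with E(W) ≤ 1+y, E(W†) ≤ y and $w=\langle[A,W]\rangle>0$, all computed before the scaling by Λ.

We may assume that the state is pure and the second system is finite dimensional. To see this, purify the state, and write it as $\sum_l|l\rangle|\psi_l\rangle$, with $W=\sum_{lm}\sigma_{lm}\otimes W_{lm}$. The numbers w, E(W) and E(W†) depend only on the finitely many vectors $\psi_l$, $W_{lm}\psi_k$ and $W_{lm}^\dagger\psi_k$. Compressing to their span changes none of them.

Next, replace the pair (ψ, W) by

$$
\frac12\sum_{j=0}^3Z^j|\psi\rangle\otimes|j\rangle,\qquad\sum_{j=0}^3(-i)^jZ^jWZ^{-j}\otimes|j\rangle\langle j| .
$$

This also preserves w, E(W) and E(W†). In addition, it enforces

$$
\langle A\rangle=0,\qquad\langle[A,W^\dagger]\rangle=0,\qquad\sum_k\langle[L_k,W]^\dagger[L_k,W^\dagger]\rangle=0, \tag{E1}
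$$

because in block j these three quantities acquire the factors $i^j$, $(-1)^j$ and $(-1)^j$.

The enlarged second system is the flag. The memory is an oscillator truncated to d levels, with lowering operator a. For a rate μ > 0, set

$$
U=e^{\eta Y},\qquad Y=Wa-W^\dagger a^\dagger,\qquad\eta=\sqrt{\mu/\Lambda}.
$$

### E2. Effective generator

By Eq. (E1), $V^\dagger AV=\eta wa+O(\eta^2)$. The coupling in Eq. (9) therefore tends to $J(a^\dagger b+ab^\dagger)$, with $J=gw\sqrt\mu$.

Let O be an operator on the memory, and put $T_k=[L_k,Y]$. The product rule

$$
\mathcal N^\dagger(PQ)=\mathcal N^\dagger(P)Q+P\mathcal N^\dagger(Q)+\sum_k[L_k^\dagger,P][Q,L_k]
$$

and the Jacobi identity give

$$
U^\dagger\mathcal N^\dagger(UOU^\dagger)U=\Big[\eta\,\mathcal N^\dagger Y+\frac{\eta^2}{2}[\mathcal N^\dagger Y,Y],\ O\Big]+\eta^2\sum_k\mathcal L[T_k]^\dagger O+O(\eta^3).
$$

The noise term of Eq. (9), in the Heisenberg picture, is Λ times the expectation of this expression in |ψ⟩. The first entry of the commutator is anti-Hermitian, so that term is a Hamiltonian on the memory. We cancel it with $\mathcal M$. By Eq. (E1), the remainder tends to the generator

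$$
\mu E(W)\mathcal L[a]+\mu E(W^\dagger)\mathcal L[a^\dagger].
$$

We also use $\mathcal M$ to raise these two rates to μ(1+y) and μy. By Appendix D, $\limsup_{\Lambda\to\infty} n_{\min}$ is at most the value of $\hat n$ for the resulting model, for every d and μ.

### E3. Steady state

The coupling conserves $Q=a^\dagger a+b^\dagger b$. Jumps lower Q at the rate $\gamma(N+1)b^\dagger b+\mu(1+y)a^\dagger a$. They raise it at a rate of at most $\gamma N(b^\dagger b+1)+\mu y(a^\dagger a+1)$. The net damping is at least min(γ, μ), so all steady-state moments of Q are bounded uniformly in d.

The equations for the second moments differ from those of an untruncated oscillator only by polynomially bounded terms supported on the top two memory levels. These terms vanish as d → ∞. With $j=iJ\langle b^\dagger a-a^\dagger b\rangle$ and $m=\langle a^\dagger a\rangle$, the limiting equations are

$$
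j=\gamma(N-n)=\mu(m-y)=\frac{4J^2}{\gamma+\mu}(n-m).
$$

They give

$$
N-y=j\left(\frac1\gamma+\frac1\mu+\frac{\gamma+\mu}{4g^2w^2\mu}\right).
$$

As μ → ∞, we find $n\to(N+yc)/(1+c)$ with $c=4g^2w^2/\gamma$. Letting $w^2$ approach Φ(1+y, y) and then optimizing y gives $\limsup_{\Lambda\to\infty} n_{\min}\le n_*$. Together with Result 1, this proves Result 2.

## Appendix F: The two-qubit controller

### F1. Effective rates

The code words of Eq. (11) are

$$
\begin{aligned}
V|{\downarrow}\rangle&=\sqrt{p_1}\,|1\rangle\big(\cos\theta_1|u{\downarrow}\rangle+\sin\theta_1|v{\uparrow}\rangle\big)+\sqrt{p_2}\,|2\rangle|v{\downarrow}\rangle,\\
V|{\uparrow}\rangle&=\sqrt{p_1}\,|1\rangle|u{\uparrow}\rangle+\sqrt{p_2}\,|2\rangle\big(\sin\theta_2|u{\downarrow}\rangle+\cos\theta_2|v{\uparrow}\rangle\big).
\end{aligned}
$$

Hence $gV^\dagger\sigma_{12}V=Ja$. The dephasing operators commute with U and act only on the dot, so they vanish under $\mathcal D$. The pumping operators annihilate the code words.

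Since U is the identity on level |0⟩, decoding after a decay simply discards the flag. Decay of |2⟩ therefore applies, at rate $\gamma_2p_2$, the channel with Kraus operators

$$
\sin\theta_2\,a,\qquad|{\downarrow}\rangle\langle{\downarrow}|+\cos\theta_2|{\uparrow}\rangle\langle{\uparrow}| .
$$

Decay of |1⟩ applies, at rate $\gamma_1p_1$, the same channel with angle $\theta_1$ and with ↑ and ↓ exchanged. This proves Eq. (12), where the memory coherence decays at rate D/2.

### F2. Steady-state inequality

Let $m=\langle a^\dagger a\rangle$, $q=\langle a^\dagger a\,b^\dagger b\rangle$ and $j=iJ\langle b^\dagger a-a^\dagger b\rangle$. Stationarity of n, m and j gives

$$
j=\Gamma-\gamma n,\qquad Sm=G+j,\qquad n=m+2q+\frac{(D+\gamma)j}{4J^2}.
$$

The operator $b^{\dagger2}b^2/2+a^\dagger a\,b^\dagger b$ commutes with the coupling. Its stationarity gives

$$
(S+\gamma)q+\gamma\langle b^{\dagger2}b^2\rangle=(G+2\Gamma)n+\Gamma m .
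$$

Thus $Sq\le(G+2\Gamma)n+\Gamma m$ and $Sm\le G+\Gamma$. Substituting these in the equation for n proves Eq. (13).

### F3. Proof of Result 3

For the lower bound, take ε ≤ 1. If ν ≤ 1, Eq. (4) gives ν ≥ Γ/(7g), because γ ≤ g and $3\sqrt3+3/2<7$. If ν > 1, the same inequality is trivial.

If $\gamma_1=0$, the upper bound follows from Eq. (15). If $\gamma_2=0$, it follows in the same way with $\theta_1$ and $\theta_2$ exchanged.

Otherwise, let y ≥ 0 be the minimizer in Eq. (3), and put λ = γc(y). Then $y\le n_*$ and $\Gamma-\gamma n_*=\lambda(n_*-y)$. Define

$$
q_1=\frac{4g^2(1+y)}{\lambda\gamma_2},\qquad q_2=\frac{4g^2y}{\lambda\gamma_1},\qquad q_1+q_2=1 .
$$

For 0 < θ ≤ 1/2, choose

$$
p_i=(1-2\theta^2)q_i+\theta^2,\qquad\theta_1=q_2\theta,\qquad\theta_2=q_1\theta .
$$

It follows that $J\ge g\theta^2/2$ and $q_i\le p_i/(1-\theta^2)$. Set

$$
\beta=\frac{\theta^2}{(1-\theta^2)\sin^2\theta},\qquad\mu=\frac{4\beta J^2}{\lambda}.
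$$

The bound on $q_i$ gives $\gamma_2p_2\theta_2^2\le(1+y)\mu$ and $\gamma_1p_1\theta_1^2\le y\mu$. We can therefore choose κ > 0 so that $D=(1+2y)\mu+J$.

Equation (12) gives $S\ge D\cos^2(\theta/2)\ge D/\beta$. With z = Γ/J, we obtain G/S ≤ βy and Γ/S ≤ βz. We may assume $n\ge n_*$, so that $\Gamma-\gamma n\le\lambda(n_*-y)$. Equation (13) then becomes

$$
(1-2\beta y-4\beta z)\,n\le\beta(1+2\beta z)(y+z)+\beta(1+2y)(n_*-y)+\frac z4\Big(1+\frac2{\theta^2}\Big).
$$

The right side is at most

$$
\beta(1+2\beta z+2y)\,n_*+z\Big[\beta(1+2\beta z)+\frac14+\frac1{2\theta^2}\Big].
$$

First fix θ so that β < 1+δ. Since y ≤ ε and $z\le2\Gamma/(g\theta^2)\le2\varepsilon/\theta^2$, a sufficiently small ε gives the upper bound in Eq. (14), with K depending only on δ. By Appendix D, a slightly larger K is achieved at finite r.
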